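\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{{\bf E}}
\newcommand{\fatp}{{\bf P}}
\newcommand{\Hyp}{{\mathbb H}^2}
\newcommand{\Hypn}{{\mathbb H}^n}
\newcommand{\lra}{\leftrightarrow}

\begin{document}
\title{Counting the unbounded components of the hyperbolic Poisson
Boolean model by means of the two-point function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Tykesson's theorems on the Poisson Boolean
  model with balls of radius $R$ in $\Hypn$. The covered region, and
  likewise the vacant region, has an unbounded component if and only
  if for some $r$ it connects two given points at distance $r$ with
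  probability greater than $e^{-(n-1)r}$. From this we read off the
  three phases of the model in $\Hyp$, including both critical
  intensities. We also obtain a phase with infinitely many unbounded
  components in $\Hypn$ for every $R$, where the original theorem
  required $R$ to be large.
\end{abstract}

\noindent{\bf Keywords and phrases:\/} Boolean model, hyperbolic
space, non-uniqueness, two-point function

\noindent{\bf Subject classification:\/} 60K35, 82B43

\section{Introduction}

In the \emph{Poisson Boolean model}, the points of a Poisson process of
intensity $\lambda$ serve as centers of closed balls of radius $R$.
This splits space into a \emph{covered} region $C$ and a \emph{vacant}
region $V$. Write $N_C$ and $N_V$ for their numbers of unbounded
components. In ${\mathbb R}^n$ neither number can exceed $1$, see
\cite{meester}.

Tykesson \cite{tykesson} discovered that hyperbolic space behaves
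differently. In $\Hyp$ he proved that, as $\lambda$ grows, $(N_C,N_V)$
passes through the values $(0,1)$, $(\infty,\infty)$ and $(1,0)$, and
that the middle phase is a nonempty open interval. In $\Hypn$ he proved
that there is a phase with $N_C=\infty$, provided that $R$ is large.
His planar proof uses the mass transport principle, the isoperimetric
inequality and a forest of encounter points. His proof in $\Hypn$ uses
an embedded branching process and estimates of hypergeometric
functions. Dickson \cite{dickson} extended the large $R$ result to
random connection models by means of the spherical transform. Dickson
and Heydenreich \cite{dh} found the critical exponents of such models
for $n=2,3$, which gives another proof that $C$ does not percolate at
criticality in these dimensions.

Here both of Tykesson's theorems are derived from one statement, which
has the same proof for $C$ and $V$ and in all dimensions:
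\emph{a region percolates if and only if its two-point function exceeds
$e^{-(n-1)r}$ at some distance $r$}. This is an open condition on
$\lambda$, so neither region percolates at its critical intensity. In
$\Hyp$ one of the two regions always percolates, and two open
half-lines that cover all intensities must overlap. In $\Hypn$ the
bound $e^{-(n-1)r}$ at criticality leaves enough room to add a few more
balls and still have decay. This works for every $R$, and we know of no
earlier proof for $n\ge3$ without a restriction on $R$. The only
facts about Poisson processes that we need, beyond their definition,
are the FKG inequality and the Mecke formula. No result of
\cite{tykesson} is used, nor is sharpness of the phase transition.

The closest precedent for the criterion is the work of Benjamini,
Jonasson, Schramm and Tykesson \cite{bjst}. They show that $C$ or $V$
contains a geodesic ray in $\Hyp$ exactly when the probability of
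containing a segment of length $r$ decays at an exponential rate less
than $1$. Our two moment arguments follow the plan of theirs. What we
add is that segments can be replaced by arbitrary connections, so that
the method locates the percolation threshold itself. The two-point
function of the planar model also appears in Durand's report
\cite{durand} on the largest cluster in a growing disc. We have not
been able to consult the full report, and it may overlap with the
criterion for $C$ in $\Hyp$.

Section \ref{discrete} describes the related work on graphs, and
Section \ref{geometry} collects some geometry. Section \ref{model}
states the two theorems and proves the criterion. The theorem in
$\Hyp$ is proved in Section \ref{plane} and the theorem in $\Hypn$ in
Section \ref{space}.

\section{Related results in discrete percolation}\label{discrete}

For Bernoulli percolation on a transitive graph, let $p_c$ be the
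threshold for the existence of an infinite cluster and $p_u$ the
threshold for its uniqueness. Benjamini and Schramm \cite{bs96}
conjectured that $p_c<p_u$ on nonamenable graphs. They proved it for
planar graphs with one end \cite{bs01}, following work of Lalley
\cite{lalley}, and Pak and Smirnova-Nagnibeda \cite{pak} proved it for
nonamenable groups with suitable generators. These results, with the
absence of critical percolation proved in \cite{blps}, were the models
for \cite{tykesson}. Hutchcroft \cite{hhyp} later settled the case of
Gromov hyperbolic graphs, and a recent preprint \cite{openai} presents
a proof of the full conjecture for bond percolation.

We use none of these theorems, but several of our ideas come from the
discrete theory. The second moment argument is in the manner of Lyons'
treatment of dependent percolation on trees \cite{lyons}. Hutchcroft
\cite{hexp} showed, using FKG and sharpness, that the smallest critical
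connection probability within distance $r$ is at most $g^{-r}$, where
$g$ is the growth rate of the graph. One consequence of our criterion
is the continuum form of this bound. In $\Hypn$ all pairs of points at
distance $r$ are equivalent, so the bound holds for every pair, and
this is why so little else is needed. The sprinkling inequality in
Section \ref{space} goes back to Aizenman and Newman \cite{an}.
Weighting it by a power of the height is an idea from Hutchcroft's work
on nonunimodular graphs \cite{hnon}. For percolation of both phases
inside half-planes, which enters Lemma \ref{both}, compare Tim\'ar
\cite{timar}.

\section{Hyperbolic space}\label{geometry}

Fix $n\ge2$ and $R>0$, and put $h=n-1$. We write $d$ for distance,
$\mu$ for volume, $S(x,r)$ for the closed ball of radius $r$ about $x$,
and $o$ for the center of the ball model. The letter $K$ stands for
finite constants that may change from line to line. They may depend on
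$n$, $R$, the intensity, and parameters fixed in the course of a proof.

The following facts are standard, see \cite{ratcliffe}. The isometries
of $\Hypn$ act transitively on pairs of points at a given distance.
Since $\mu(S(o,r))\le Ke^{hr}$, a sphere of radius $r$ can be covered
by at most $Ke^{hr}$ balls of radius $R$ centered on it. If two
geodesics meet at $o$ at an angle $\varphi$, then the point of the
first at distance $r$ from $o$ is at distance $D$ from the second,
where
\begin{equation}\label{sine}
\sinh D=\sinh r\,\sin\varphi .
\end{equation}

For Section \ref{space} we also need the half-space model. Its points
are $z=(w,t)\in{\mathbb R}^h\times(0,\infty)$, and
$d\mu=t^{-h-1}\,dw\,dt$.

\begin{lemma}\label{weight}
Let $f(w,t)=t^{h/2}$. There is $A<\infty$ such that for all $x$ and
$y$,
\[e^{-hd(x,y)}\le\frac{f(x)}{f(y)}\qquad\mbox{and}\qquad
\int e^{-hd(x,z)}f(z)\,d\mu(z)=Af(x).\]
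\end{lemma}
\begin{proof}
The inequality holds because $\log t$ is $1$-Lipschitz. Dilations and
horizontal translations generate a transitive group of isometries, each
of which multiplies $f$ by a constant. So it suffices to see that the
integral is finite for $x=(0,1)$. Here
$e^{d(x,z)}\ge\cosh d(x,z)=(1+t^2+|w|^2)/(2t)$, and the integral is at
most
\[\int_0^\infty\!\!\int_{{\mathbb R}^h}
\frac{2^h\,t^{h/2-1}}{(1+t^2+|w|^2)^h}\,dw\,dt
=K\int_0^\infty\frac{t^{h/2-1}}{(1+t^2)^{h/2}}\,dt<\infty.\qedhere\]
\end{proof}

\section{The Poisson Boolean model in hyperbolic space}\label{model}

Let $X$ be a Poisson process on $\Hypn$ with intensity measure
$\lambda\mu$. Put $C=\bigcup_{x\in X}S(x,R)$ and $V=\Hypn\setminus C$,
and define
\begin{gather*}
\lambda_c=\inf\{\lambda:N_C>0\mbox{ a.s.}\},\qquad
\lambda_u=\inf\{\lambda:N_C=1\mbox{ a.s.}\},\\
\lambda_c^*=\sup\{\lambda:N_V>0\mbox{ a.s.}\}.
\end{gather*}
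These are the theorems to be proved.

\begin{theorem}\label{main2}
In $\Hyp$, for every $R>0$, we have $0<\lambda_c<\lambda_u<\infty$, and
almost surely
\[(N_C,N_V)=\begin{cases}
(0,1)&\mbox{if }0\le\lambda\le\lambda_c,\\
(\infty,\infty)&\mbox{if }\lambda_c<\lambda<\lambda_u,\\
(1,0)&\mbox{if }\lambda\ge\lambda_u.\end{cases}\]
\end{theorem}

\begin{theorem}\label{mainn}
In $\Hypn$, for every $n\ge2$ and $R>0$, we have $\lambda_c<\lambda_u$.
Moreover, $N_C=\infty$ a.s.\ for all $\lambda$ in some interval
$(\lambda_c,\lambda_c+\epsilon_0]$ with $\epsilon_0>0$.
\end{theorem}

If $\lambda=0$ then $(N_C,N_V)=(0,1)$, so assume $\lambda>0$ from now
on. Throughout, $W$ is one of the regions $C$, $V$, and $W'$ is the
other. The components of $W$ are path connected. We write $A\lra B$ if
a path in $W$ joins $A$ to $B$. The \emph{two-point function} is
\[\tau_W(r)=\fatp[x\lra y],\qquad\mbox{where }d(x,y)=r.\]

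The restrictions of $W$ to sets at distance more than $2R$ from each
other are independent. An isometry-invariant event can be approximated
by a local event, which is independent of its distant translates, and
so has probability $0$ or $1$. Hence $N_W$ is a.s.\ constant. We say
that $W$ \emph{percolates} if $N_W>0$. Every component contains a point
of a fixed countable dense set, so $W$ percolates exactly when $o$ lies
in an unbounded component with positive probability.

We quote two general facts from \cite[Theorems 20.4 and 4.4]{lp}. The
\emph{FKG inequality} says that for any Poisson process, two events
that are both increasing, or both decreasing, are positively
correlated. It thus applies to events that are all increasing in $W$,
or all decreasing in $W$, for either choice of $W$. The \emph{Mecke
formula} says that for measurable $F\ge0$,
\[\E\sum_{T\subset X,\,|T|=m}F(T,X\setminus T)
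=\frac{\lambda^m}{m!}\int\E\,F(\{z_1,\dots,z_m\},X)\,d\mu^m(z).\]

Let $a_W=\fatp[S(o,R)\subset W]$. Then $a_W>0$, and $a_V\to1$ as
$\lambda\to0$, while $a_C\to1$ as $\lambda\to\infty$. (For $C$, cover
$S(o,R)$ by finitely many balls of radius $R/2$ and ask for a point of
$X$ in each.) By FKG,
\begin{equation}\label{balls}
\fatp[S(x,R)\lra S(y,R)]\le a_W^{-2}\,\tau_W(d(x,y)).
\end{equation}

\subsection{A criterion for percolation}

\begin{prop}\label{criterion}
The region $W$ percolates if and only if $\tau_W(r)>e^{-hr}$ for some
$r>0$.
\end{prop}

The next two lemmas prove the two directions. If $U$ is a spherical cap
of directions at $o$, let $U^M$ be the set of points within distance
$M$ of some ray from $o$ with direction in $U$.

\begin{lemma}\label{second}
Suppose that $\tau_W(r)>e^{-hr}$ for some $r>0$. Then there is
$M<\infty$ such that, for every cap $U$, with positive probability $o$
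lies in an unbounded path component of $W\cap U^M$.
\end{lemma}
\begin{proof}
Paths are bounded, so we can choose $M$ such that for $d(x,y)=r$,
\[p:=\fatp[x\lra y\mbox{ within }S(x,M)]>e^{-hr}.\]
Shrink $U$ so that all angles between its directions are at most
$\pi/2$, and let $\sigma$ be the uniform probability measure on $U$.
For $u\in U$, let $u_i$ be the point at distance $ir$ from $o$ in
direction $u$. Let $E_k(u)$ be the event that $u_i\lra u_{i+1}$ within
$S(u_i,M)$ for all $0\le i<k$, and let $q_k$ be its probability. By FKG
and invariance,
\[q_k\ge p^{\,j}q_{k-j}\qquad\mbox{for }0\le j\le k.\]

For $u,v\in U$ at an angle $\varphi$, let $J=J(u,v)$ be the least $j$
with $\sinh(jr)\sin\varphi>\sinh(2M+2R)$. By (\ref{sine}), the points
$v_i$ with $i\ge J$ are at distance more than $2M+2R$ from the geodesic
in direction $u$. So the connections in $E_k(v)$ with $i\ge J$ are
jointly independent of $E_k(u)$. With $j=\min(J,k)$ we get
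\[\fatp[E_k(u)\cap E_k(v)]\le q_k\,q_{k-j}\le q_k^2\,p^{-J}.\]
If $J>j$ then $\varphi\le Ke^{-jr}$. The directions form a sphere of
dimension $h$, so $\sigma\{v:J(u,v)>j\}\le Ke^{-hjr}$. The random
variable $Z_k=\sigma\{u:E_k(u)\mbox{ occurs}\}$ therefore satisfies
$\E Z_k=q_k$ and
\[\E Z_k^2\le q_k^2\sum_{j\ge0}p^{-j-1}Ke^{-hjr}\le Kq_k^2,\]
since $pe^{hr}>1$. By Cauchy--Schwarz, $\fatp[Z_k>0]\ge1/K$ for all
$k$. These events decrease in $k$, so with positive probability they
all occur. Then $o$ is joined within $W\cap U^M$ to points at distance
$kr$ for every $k$.
\end{proof}

\begin{lemma}\label{first}
If $\tau_W(r)\le e^{-hr}$ for all $r>0$, then $W$ does not percolate.
\end{lemma}
\begin{proof}
Let $I$ be the event that $o$ lies in an unbounded component of $W$,
and let ${\mathcal F}_m$ be the $\sigma$-field generated by
$X\cap S(o,m)$. Cover the sphere of radius $m+3R$ about $o$ by at most
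$Ke^{hm}$ balls $B_i$ of radius $R$ centered on it. Put
\[p_i=\fatp[o\lra B_i\mid{\mathcal F}_m],\qquad Z_m=\sum_ip_i.\]
By (\ref{balls}) and the hypothesis, $\E Z_m\le K$ for all $m$.

Since $W\cap B_i$ is independent of ${\mathcal F}_m$, we have
$p_i\le\fatp[W\cap B_i\ne\emptyset]=1-a_{W'}$. Hence
$1-p_i\ge e^{-p_i/(1-p_i)}\ge e^{-p_i/a_{W'}}$. If $o$ is joined to no
$B_i$, then $I$ fails. So FKG, applied to the Poisson process outside
$S(o,m)$, gives
\[\fatp[I^c\mid{\mathcal F}_m]\ge\prod_i(1-p_i)\ge e^{-Z_m/a_{W'}}.\]
By L\'evy's zero-one law, the left side tends to $0$ a.s.\ on $I$. Thus
$Z_m\to\infty$ a.s.\ on $I$, and Fatou's lemma forces $\fatp[I]=0$.
\end{proof}

\subsection{The critical intensities}

\begin{corollary}\label{open}
Both $\lambda_c$ and $\lambda_c^*$ lie in $(0,\infty)$. The region $C$
percolates if and only if $\lambda>\lambda_c$, and $V$ percolates if
and only if $\lambda<\lambda_c^*$.
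\end{corollary}
\begin{proof}
The probability that $x\lra y$ within $S(x,M)$ is continuous in
$\lambda$, because the event depends on $X$ only in a bounded set. The
supremum of these probabilities over $M$ is $\tau_W(d(x,y))$. By
Proposition \ref{criterion}, the set of $\lambda>0$ at which $W$
percolates is therefore open. By monotonicity in $\lambda$, it remains
to show that if $a_W$ is close enough to $1$, then $W$ percolates and
$W'$ does not.

The first claim follows from Proposition \ref{criterion}, since
$\tau_W(R)\ge a_W$. The second is the usual path count. Take a maximal
$R$-separated set $\Gamma\subset\Hypn$, and join two of its points if
they are within distance $2R$. Let $\Delta$ bound the number of points
of $\Gamma$ in a ball of radius $4R$. If $W'$ has an unbounded
component, then $\Gamma$ contains an infinite self-avoiding path of
points $z$ such that $S(z,R)$ meets $W'$. Among any $k$ points of
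$\Gamma$, at least $k/\Delta$ are at mutual distance more than $4R$. So
a given point starts such a path of $k$ points with probability at most
$\Delta^k(1-a_W)^{k/\Delta}$. This tends to $0$ when
$1-a_W<\Delta^{-\Delta}$.
\end{proof}

\section{Unbounded components in $\Hyp$}\label{plane}

In this section $n=2$, so that $h=1$. Two lemmas determine $(N_C,N_V)$
once we know which regions percolate.

\begin{lemma}\label{one}
If $W$ does not percolate, then $N_{W'}=1$ a.s.
\end{lemma}
\begin{proof}
Almost surely no two of the circles $\partial S(x,R)$, $x\in X$, are
tangent, and no three have a common point. The common boundary of $C$
and $V$ is then a locally finite union of disjoint simple curves
without endpoints, each lying in the closure of one component of $W$.
These components are bounded, so the curves are closed. Call them
\emph{loops}.

Let $\ell$ be a unit speed geodesic with $\ell(0)=o$, and let
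$B_i=S(\ell(iR),R)$ for $i\in{\mathbb Z}$. A loop surrounding $o$
crosses both halves of $\ell$. Hence it meets the interiors of $B_i$
and $B_{-j}$ for some $i,j\ge0$, and then $B_i\lra B_{-j}$ in $W$. By
(\ref{balls}) and Proposition \ref{criterion},
\[\sum_{i,j\ge0}\fatp[B_i\lra B_{-j}]\le
K\sum_{i,j\ge0}e^{-(i+j)R}<\infty.\]
So a.s.\ only finitely many such pairs are connected, and only finitely
many loops surround $o$. The same then holds for every point $x$, since
only finitely many loops meet the segment from $o$ to $x$.

Consequently every loop is outermost or lies inside an outermost loop.
The closed Jordan domains bounded by the outermost loops are disjoint,
compact and locally finite. Let $\Omega$ be the complement of their
union. It is connected, since a segment between two of its points can
be diverted around the finitely many domains that it meets. It is
unbounded, since the exterior of a disc is connected and fits in no
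single domain. As $\Omega$ meets no loop, it lies in one component of
$W$ or $W'$, and by unboundedness this is a component of $W'$. Every
other component lies in one of the domains and is bounded.
\end{proof}

\begin{lemma}\label{both}
If $W$ and $W'$ both percolate, then $N_{W'}=\infty$ a.s.
\end{lemma}
\begin{proof}
By Proposition \ref{criterion}, Lemma \ref{second} applies to both
regions. Take an $M$ that works for both. Fix $k\ge2$ and disjoint
closed arcs $U_1,\dots,U_k$ of the boundary circle of the disc model.
The set $U_i^M$ accumulates on this circle only at $U_i$. We can
therefore place half-planes $H_1,\dots,H_k$, one in each gap between
the arcs, at distance more than $2R$ from each other and from all the
sets $U_i^M$.

Let $G$ be the event that, for every $i$, the point $o$ lies in an
unbounded path component of $W\cap U_i^M$. By Lemma \ref{second} and
FKG, $\fatp[G]>0$. Let $G_i$ be the event that $W'\cap H_i$ has an
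unbounded path component. The complement of $H_1$ is a half-plane
containing $U_1^M$, and all half-planes are isometric. So Lemma
\ref{second}, applied to $W'$, gives $\fatp[G_i]>0$. The events
$G,G_1,\dots,G_k$ are independent, so with positive probability they
all occur.

On $G$, every large disc about $o$ contains $k$ paths in $W$ from $o$
to its boundary, one in each $U_i^M$. By the Jordan curve theorem,
these paths separate the $H_i$ from each other within the disc. Hence
no path in $W'$ joins two different $H_i$. It follows that
$N_{W'}\ge k$ with positive probability, and so almost surely. Since
$k$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

By Lemma \ref{one}, at least one region percolates at every intensity.
Apply this at $\lambda_c$. By Corollary \ref{open}, $C$ does not
percolate there, so $V$ does, and therefore
\[0<\lambda_c<\lambda_c^*<\infty.\]
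For $\lambda\le\lambda_c$ the region $C$ does not percolate, and Lemma
\ref{one} gives $(N_C,N_V)=(0,1)$. For $\lambda\ge\lambda_c^*$ the
region $V$ does not percolate, and the same lemma gives $(1,0)$. In
between both regions percolate, and Lemma \ref{both} gives
$(\infty,\infty)$. In particular $\lambda_u=\lambda_c^*$. \qed

\section{Unbounded components in $\Hypn$}\label{space}

Now let $n\ge2$ be arbitrary and $W=C$. Let $X$ have intensity
$\lambda_c$, and let $Y$ be an independent Poisson process of intensity
$\epsilon$, so that $X\cup Y$ has intensity $\lambda_c+\epsilon$. A
\emph{chain} is a finite sequence of points in which consecutive points
are within distance $2R$. Let $g_k(x,y)$ be the probability that there
is a chain from $x$ to $y$ whose intermediate points lie in $X\cup Y$,
with at most $k$ of them in $Y$.

A chain of the kind counted by $g_0(x,y)$ joins $S(x,R)$ to $S(y,R)$ in
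the region covered by $X$, unless $d(x,y)\le2R$. This region does not
percolate, by Corollary \ref{open}. So Proposition \ref{criterion} and
(\ref{balls}) give a constant $K_0$, independent of $\epsilon$, with
\begin{equation}\label{g0}
g_0(x,y)\le K_0e^{-hd(x,y)}.
\end{equation}

\begin{lemma}\label{sprinkle}
For $k\ge1$,
\[g_k(x,y)\le g_0(x,y)+\epsilon\int g_0(x,z)\,g_{k-1}(z,y)\,d\mu(z).\]
\end{lemma}
\begin{proof}
Let $T$ be the set of points of $X$ that can be reached from $x$ by
chains through $X$. It is a.s.\ finite, since there is no percolation
at $\lambda_c$. Let $D$ be the closed $2R$-neighborhood of
$T\cup\{x\}$, so that $g_0(x,z)=\fatp[z\in D]$. Among the finite
subsets of $X$, the set $T$ is characterized by two properties:
$T\cup\{x\}$ is chain connected, and $X\setminus T$ has no point in its
$2R$-neighborhood. By the Mecke formula, given $T$, the process
$X\setminus T$ has the law of $X$ conditioned to avoid $D$. That is, it
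is a Poisson process of intensity $\lambda_c$ on the complement of $D$.

Suppose that $y\notin D$ and that there is a chain of the kind counted
by $g_k(x,y)$. Let $z$ be its last point in $D$. Then
$z\notin T\cup\{x\}$, since otherwise the next point would be in $D$
too. As $X\cap D=T$, it follows that $z\in Y\cap D$. The rest of the
chain leads from $z$ to $y$ through points outside $D$, at most $k-1$
of them in $Y$.

Given $T$, the processes $Y\cap D$, $Y\setminus D$ and $X\setminus D$
are independent Poisson processes. So the conditional expected number
of points $z\in Y\cap D$ with such a continuation is at most
$\epsilon\int_Dg_{k-1}(z,y)\,d\mu(z)$. Take expectations and add
$\fatp[y\in D]=g_0(x,y)$.
\end{proof}

\noindent{\em Proof of Theorem \ref{mainn}.}
Take $f$ and $A$ from Lemma \ref{weight}, and let
$0<\epsilon\le\epsilon_0:=1/(2K_0A)$. We claim that for all $k$, $x$
and $y$,
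\[g_k(x,y)\le2K_0\,f(x)/f(y).\]
For $k=0$ this follows from (\ref{g0}) and Lemma \ref{weight}. If it
holds for $k-1$, then these and Lemma \ref{sprinkle} give
\[g_k(x,y)\le\left(K_0+\epsilon K_0A\cdot2K_0\right)\frac{f(x)}{f(y)}
\le2K_0\frac{f(x)}{f(y)},\]
which proves the claim. Two points in the same covered component of
$X\cup Y$ are joined by a chain. Taking $x=(0,1)$ and $y=(0,e^r)$ and
letting $k\to\infty$, we find that at intensity $\lambda_c+\epsilon$,
\[\tau_C(r)\le2K_0e^{-hr/2}.\]

At this intensity each point lies in an unbounded component of $C$ with
some probability $\theta>0$. Given $m$, choose $x_1,\dots,x_m$ so far
apart that $\sum_{i<j}\fatp[x_i\lra x_j]\le1$. The number of $x_j$ that
lie in an unbounded component and are joined to no earlier $x_i$ is at
most $N_C$, and its expectation is at least $m\theta-1$. Since $N_C$ is
a.s.\ constant and $m$ is arbitrary, $N_C=\infty$ a.s. Finally, $N_C=0$
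for $\lambda\le\lambda_c$, so
$\lambda_u\ge\lambda_c+\epsilon_0>\lambda_c$. \qed

\end{document}
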